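\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\HH}{\mathbb H}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the decomposition of Brownian loop-soup clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qian and Werner described a planar Brownian loop-soup conditionally on the outer
boundaries of its outermost clusters. Their main finding is that, at the critical
intensity, the loops that touch such a boundary have the same trace in law as a Poisson
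point process of Brownian excursions with intensity $1/4$. We give a short proof of their
full theorem which uses no lattice or cable-system approximation. The Poissonian
description is obtained by induction on the moments of occupation times. At each step, a
Gaussian computation identifies the expectation of a sum over all clusters, and the
restriction property then identifies each term of the sum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and background}

The purpose of this paper is to give a new proof of the decomposition of two-dimensional
loop-soup clusters found by Qian and Werner \cite[Theorem 1]{QW}. Two substantial results
will be taken for granted, and both are also inputs of the original proof. One is the
construction of the conformal loop ensembles (CLE) from loop-soups by Sheffield and
Werner. The other is the coupling of CLE$_4$ with the Gaussian Free Field (GFF) by Miller
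and Sheffield. We begin by fixing the objects and their normalizations.

\medbreak
\noindent{\bf Loop-soups, hulls and excursions.}
Our Brownian motions have generator $\Delta$. For an open set $W$, we write $p_W$ for the
heat kernel killed on exiting $W$, and $G_W=\int_0^\infty p_W\,dt$ for the Green's
function, so that $G_W(x,y)\sim(2\pi)^{-1}\log(1/|x-y|)$ near the diagonal. Both vanish
unless $x$ and $y$ are in the same component of $W$. The Brownian loop measure \cite{LW}
is the measure on unrooted loops
$$
\nu=\frac12\int_\C dx\int_0^\infty\frac{dt}{t}\,p_\C(t,x,x)\,P^t_{x,x},
$$
where $P^t_{x,x}$ is the law of the bridge of duration $t$ from $x$ to $x$. Its
restriction to the loops contained in $W$ is called $\nu_W$. A \emph{loop-soup with
intensity $c$} in $W$ is a Poisson point process with intensity $c\nu_W$; the factor $1/2$
above makes $c=1$ the critical value. Loop-soups are conformally invariant, and when $W$
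is bounded, the loops of diameter greater than a given $\eps>0$ have finite $\nu_W$-mass.

When applying conformal maps, we view loops up to reparametrization. No information is
lost, because the Brownian clock can almost surely be recovered from the curve (count its
passages between consecutive lines of $\{\Re z\in2^{-k}\Z\}$ and let $k\to\infty$).

A \emph{cluster} is a class of loops for the equivalence relation generated by
intersection. The \emph{filling} of a bounded set is the complement of the unbounded
component of the complement of its closure. We call \emph{hulls} the fillings of the
outermost clusters. Let $\Lambda$ be a loop-soup with intensity $c\in(0,1]$ in the unit
disc $\U$. We will use the following results of Sheffield and Werner \cite{ShW}:
\begin{itemize}
\item Almost surely, the hulls are the closures $\overline O_j\subset\U$, $j\in J$, of
Jordan domains $O_j$. They are pairwise disjoint, each loop of $\Lambda$ is contained in
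one of them, and for each $\eps>0$ only finitely many have diameter greater than $\eps$
(\emph{local finiteness}).
\item Each given point of $\U$ is almost surely in $V:=\bigcup_jO_j$.
\item The family $\Gamma$ of the curves $\gamma_j=\partial O_j$ is a CLE$_\kappa$, where
$\kappa\in(8/3,4]$ is determined by $c=(3\kappa-8)(6-\kappa)/(2\kappa)$. For $c=1$, it is
a CLE$_4$.
\end{itemize}

The excursion measure in the upper half-plane is
$\mu_\HH=\lim_{\eps\to0}(\pi/\eps)\int_\R P_{x+i\eps}\,dx$, where $P_z$ is the law of
Brownian motion started at $z$ and stopped on $\R$. Its conformal image in a simply
connected domain $O$ is denoted by $\mu_O$. This is the normalization of
\cite[Section 4]{QW}.

\medbreak
\noindent{\bf The decomposition.}
Let $\Lambda_j$ be the collection of the loops of $\Lambda$ that are contained in
$\overline O_j$.

\begin{theorem}[Qian and Werner]\label{main}
Let $\Lambda$ be a loop-soup with intensity $c\in(0,1]$ in $\U$.
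\begin{itemize}
\item Given $\Gamma$, the collections $\Lambda_j$, $j\in J$, are independent.
\item There is a law $Q$, depending only on $c$, such that for every $\Gamma$-measurable
choice of conformal maps $\psi_j$ from $O_j$ onto $\U$, each $\psi_j(\Lambda_j)$ has
conditional law $Q$ given $\Gamma$. Moreover, given $\Gamma$, the loops of $\Lambda_j$
that avoid $\gamma_j$ form a loop-soup with intensity $c$ in $O_j$, which is independent
of the loops that touch $\gamma_j$.
\item Suppose that $c=1$. Given $\Gamma$, the union of $\gamma_j$ and of the loops that
touch it has the same law as the union of $\gamma_j$ and of the excursions of a Poisson
point process with intensity $\frac14\mu_{O_j}$.
\end{itemize}
\end{theorem}

\noindent{\bf Earlier work and the idea of the proof.}
The difficult part is the third item. In \cite{QW}, it is deduced via Dynkin's isomorphism
from a coupling of a loop-soup with a GFF in which two things hold at once: the occupation
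field is the square of the GFF, and the cluster boundaries are its level lines. This
coupling is built as a subsequential limit of Lupu's coupling on cable systems \cite{Lu1}.
The construction requires Lupu's theorem that the discrete clusters converge \cite{Lu2},
the joint convergence of the occupation fields, of the GFF and of its square, and an
argument about local sets and level lines. The extension of these results by Aru, Lupu and
Sep\'ulveda \cite{ALS} also goes through cable systems. We know of no earlier proof that
avoids such a scaling limit.

We will not need this coupling. Consider the time spent in $\overline O_j$ by the loops
that touch $\gamma_j$, weighted by a test function. Let $m_n(O_j)$ be its $n$-th
conditional moment, and let $m'_n(O_j)$ be the value predicted by the theorem. The
occupation field of the whole loop-soup has the same moments as half the square of a GFF,
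and each of these two fields can be conditioned on its own CLE$_4$. If $m_k=m_k'$ for all
$k<n$, then comparing the two $n$-th moments leaves only
$$
E\Big[\sum_jm_n(O_j)\Big]=E\Big[\sum_jm'_n(O_j)\Big].
$$
This looks much weaker than $m_n=m'_n$. However, the computation is valid in any domain.
By the restriction property, the identity therefore remains true when one sums only over
the hulls contained in a given simply connected set $U$. The conditions
$\overline O_j\subset U$ form a generating $\pi$-system, and so $m_n=m_n'$.

This induction is the new point of the paper, and the other ingredients have precedents.
Identifying measures through the events of staying in simply connected sets is a basic
device in conformal restriction \cite{LSW,W}. It is used in \cite[Lemmas 2 and 3]{QW},
whose argument we follow in Lemma \ref{indep}. The computations in Section \ref{S3} are
those behind the isomorphism theorems of Le Jan and Dynkin (see \cite{LJ,Sz}), and the
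idea of comparing occupation times with the square of a GFF shifted by the CLE$_4$ height
gap comes from \cite{QW}. A first-moment balance of occupation times, close to our step
$n=1$, was used by Enguehard \cite{E} to find the mean density of the boundary excursions
for all $c\le1$.

\medbreak
In Section \ref{S2}, we prove the first two items of Theorem \ref{main}. The identity
displayed above is derived in Section \ref{S3}, and the induction is carried out in
Section \ref{S4}. Section \ref{S5} contains some remarks, including the fact that the
coupling of \cite{QW} can be recovered as a consequence.

\section{Conditioning on the hulls}\label{S2}

Throughout this section, $c\in(0,1]$ is arbitrary. We write $\Lambda_W$ for the set of
loops of $\Lambda$ contained in $W$, and $\Lambda+\ell$ for $\Lambda\cup\{\ell\}$. Recall
the Mecke formula \cite[Theorem 4.1]{LP}: for all measurable $F\ge0$,
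$$
E\Big[\sum_{\ell\in\Lambda}F(\ell,\Lambda)\Big]
=c\int\nu_\U(d\ell)\,E[F(\ell,\Lambda+\ell)].
$$
In particular, any almost sure property of $\Lambda$ holds for $\Lambda+\ell$, for
$P\otimes\nu_\U$-almost every $(\Lambda,\ell)$.

Let $\cU$ be the class of open sets $U\subset\U$ such that $\C\setminus U$ is connected.
It is stable under finite intersections, and the components of its elements are simply
connected. Let $\cU_0\subset\cU$ be the countable family of interiors of simple polygons
with rational vertices. If $H\subset\U$ is a closed Jordan domain, then
\begin{equation}\label{approx}
\text{every neighbourhood of $H$ contains some $U\in\cU_0$ with $H\subset U$.}
\end{equation}
For $U\in\cU$, let $\tilde U$ be obtained by removing from $U$ all the hulls that are not
contained in $U$. This set is open by local finiteness, and it belongs to $\cU$ because
each removed hull is connected and meets $\C\setminus U$. The hulls that meet $\tilde U$
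are contained in it, and they are exactly the hulls contained in $U$.

\begin{lemma}\label{markov}
Let $W$ be either $V$, or $\tilde U$ for a given $U\in\cU$. Given
$(W,\Lambda\setminus\Lambda_W)$, the collection $\Lambda_W$ is a loop-soup with intensity
$c$ in $W$.
\end{lemma}

The case $W=\tilde U$ is the restriction property of \cite{ShW}, and the case $W=V$
corresponds to \cite[Lemma 4]{QW}. We obtain both by looking at the effect of one
additional loop. The fact that a property like \eqref{insert} below implies a Markov
property is a general feature of Poisson processes, see Last and Molchanov
\cite[Section 2]{LM}.

\begin{proof}
We first show that for almost every $(\Lambda,\ell)$,
\begin{equation}\label{insert}
\text{if $\ell\subset W(\Lambda)$ or $\ell\subset W(\Lambda+\ell)$, then
$W(\Lambda+\ell)=W(\Lambda)$.}
\end{equation}
Call the hulls of $\Lambda$ \emph{old} and those of $\Lambda+\ell$ \emph{new}. Every old
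hull is contained in a new one. As new hulls are disjoint, a new hull that is contained in
an old hull is equal to it. Let $K$ be the union of $\ell$ and of the old hulls that meet
$\ell$. This set is compact by local finiteness, and it contains the cluster of $\ell$.
All other clusters of $\Lambda+\ell$ are clusters of $\Lambda$. Hence, \emph{a new hull
that is not an old hull has its boundary in $K$}.

Take $W=V$. If $\ell\subset V(\Lambda)$, then $K$ is an old hull, so the new and old hulls
are the same. Suppose now that $\ell$ lies in the interior of a new hull $H$, and that $H$
is not old. Then $\partial H$ is a subset of $K$ at positive distance from $\ell$, so it
is covered by finitely many old hulls. These are disjoint compact sets and $\partial H$ is
connected, so one of them contains $\partial H$, and therefore $H$. This is a
contradiction. Thus $H$ is old, and we are back in the case $\ell\subset V(\Lambda)$.

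Take $W=\tilde U$. Since $\tilde U(\Lambda+\ell)\subset\tilde U(\Lambda)$, we may assume
that $\ell\subset\tilde U(\Lambda)$. Then $K\subset U$, and as $\C\setminus U$ is
connected and unbounded, the filling of $K$ is in $U$ too. Every new hull that is not
contained in $U$ is therefore old, which gives the reverse inclusion. This proves
\eqref{insert}.

Now let $u\ge0$ be a bounded measurable function of a loop, which vanishes on the loops of
diameter less than some $\eps>0$. Let $F$ be a bounded measurable function of
$(W,\Lambda\setminus\Lambda_W)$, and put
$$
S=\sum_{\ell\in\Lambda_W}u(\ell),\qquad
M_t=\exp\big(-tS+c\,\nu_W(1-e^{-tu})\big),\qquad t\ge0 .
$$
By \eqref{insert}, the conditions $\ell\subset W(\Lambda+\ell)$ and
$\ell\subset W(\Lambda)$ are equivalent. When they hold, adding $\ell$ leaves $F$
unchanged and multiplies $M_t$ by $e^{-tu(\ell)}$. The Mecke formula thus gives
$$
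E[FM_t\,S]=E[FM_t\,c\,\nu_W(ue^{-tu})].
$$
In other words, $t\mapsto E[FM_t]$ has derivative zero (one can differentiate because
$M_t$ is bounded and $S$ is integrable). Hence $E[FM_1]=E[F]$. The conditional expectation
of $e^{-S}$ is therefore $\exp(-c\,\nu_W(1-e^{-u}))$, which is the Laplace functional of
the loop-soup in $W$.
\end{proof}

For $z\in\U$, let $H(z)$ be the hull that contains $z$, and let $\psi_z$ be the conformal
map from its interior onto $\U$ with $\psi_z(z)=0$ and $\psi_z'(z)>0$. It extends to a
homeomorphism from $H(z)$ onto $\overline\U$. Put $\Xi_z=\psi_z(\Lambda_{H(z)})$, and let
$Q$ be the law of $\Xi_0$. By conformal invariance of the loop-soup, $Q$ is invariant
under rotations, and the same construction gives the law $Q$ for any simply connected
domain in $\U$ and any marked point.

\begin{lemma}\label{indep}
For each $z\in\U$, the collection $\Xi_z$ is independent of
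$(H(z),\Lambda\setminus\Lambda_{H(z)})$. Its law $Q$ is invariant under all M\"obius
transformations of $\U$.
\end{lemma}

\begin{proof}
Consider the events $\{H(z)\subset U\}\cap A$, where $U\in\cU$ and
$A\in\sigma(\Lambda\setminus\Lambda_U)$. Such an event is almost surely equal to
$\{z\in\tilde U\}\cap A$, which is determined by
$(\tilde U,\Lambda\setminus\Lambda_{\tilde U})$. When it holds, $\Xi_z$ is built from the
loops in the component of $\tilde U$ containing $z$, so by Lemma \ref{markov} its
conditional law is $Q$. Thus $\Xi_z$ is independent of each of these events. They form a
$\pi$-system, because $\cU$ is stable under intersection. By \eqref{approx}, $H(z)$ is the
intersection of the sets $U\in\cU_0$ that contain it, and
$\Lambda\setminus\Lambda_{H(z)}$ is the union of the corresponding collections
$\Lambda\setminus\Lambda_U$. Both are therefore measurable with respect to the
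$\sigma$-field generated by this $\pi$-system, and the independence follows.

The pair $(H(z),\Lambda\setminus\Lambda_{H(z)})$ determines $\Gamma$, so $\Xi_z$ has
conditional law $Q$ given $\Gamma$. Choose $w\ne0$ such that $H(w)=H(0)$ with positive
probability. On this event, $\Xi_w$ is the image of $\Xi_0$ under the $\Gamma$-measurable
map $\psi_w\circ\psi_0^{-1}$, which does not fix $0$. Hence the group of M\"obius
transformations that preserve $Q$ contains the rotations, and the orbit of $0$ under this
group is not reduced to a point. Whenever this orbit contains $x$ and $y$, it contains the
hyperbolic circle through $y$ centred at $x$. So it contains a circle of some hyperbolic
radius $r>0$ around $0$, then the disc of radius $2r$, and by iteration all of $\U$. A
transitive subgroup that contains the rotations is the whole M\"obius group.
\end{proof}

For a Jordan domain $O$, we can now define $Q_O$ as the image of $Q$ under any conformal
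map from $\U$ onto $O$. Apply Lemma \ref{indep} to all points $z$ with rational
coordinates. It shows that, given $\Gamma$ and all the $\Lambda_i$ with $i\ne j$, the law
of $\Lambda_j$ is $Q_{O_j}$. This is the first item of Theorem \ref{main} and the first
half of the second item. The other half is Lemma \ref{markov} for $W=V$, since the loops
that are not contained in $V$ are those that touch some $\gamma_j$. By conformal
invariance, these two items hold in every simply connected domain $D\subset\U$.

\section{Occupation times and the square of the GFF}\label{S3}

From now on, $c=1$. Fix a function $f$ that is smooth and positive in a neighbourhood of
$\overline\U$, put $g=\sqrt f$, and write $\omega(f)=\int f(\omega_t)\,dt$ for a path
$\omega$. For an open set $W\subset\U$, let $A_W$ be the operator on $L^2(\U)$ with kernel
$g(x)G_W(x,y)g(y)$. It is non-negative and Hilbert--Schmidt. Define
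$$
a_n(W)=\frac{(n-1)!}{2}\Tr(A_W^n)\quad(n\ge2),\qquad
b_n(W)=\frac\pi4\,n!\,\langle g\one_W,A_W^{n-1}g\one_W\rangle\quad(n\ge1).
$$
Both quantities are increasing in $W$ and additive over the components of $W$.

Recall that cumulants are additive for independent variables, and that the $n$-th moment
is the $n$-th cumulant plus a universal polynomial in the cumulants of lower order. In
this section, $D\subset\U$ is a simply connected domain, and $\Gamma$, $O_j$ and $V$ refer
to a CLE$_4$ in $D$. We collect three standard facts.

\medbreak
{\sl (a) Moments of occupation times.}
For an open set $W\subset\U$ and a Jordan domain $O\subset\U$,
\begin{equation}\label{kac}
\int\ell(f)^n\,\nu_W(d\ell)=a_n(W)\quad(n\ge2),\qquad
\frac14\int e(f)^n\,\mu_O(de)=b_n(O)\quad(n\ge1).
\end{equation}
The first identity is the usual moment formula for the loop measure \cite{LJ}. The second
one is conformally covariant, so by monotone convergence it is enough to check it in $\HH$
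for non-negative test functions of compact support. There it follows from Kac's formula
$$
E_z[\omega(f)^n]=n!\int G_\HH(z,x_1)f(x_1)G_\HH(x_1,x_2)\cdots
G_\HH(x_{n-1},x_n)f(x_n)\,dx_1\cdots dx_n
$$
and from $\int_\R G_\HH(x+i\eps,y)\,dx=\min(\eps,\Im y)$. By Campbell's formula, the
integrals in \eqref{kac} are the cumulants of the corresponding Poisson sums (recentered,
in the case of loops).

\medbreak
{\sl (b) The change of recentering.}
Almost surely, the following identity holds in $[0,\infty]$:
\begin{equation}\label{rho}
\rho:=\int\ell(f)\one_{\{\ell\not\subset V\}}\,\nu_D(d\ell)=\frac12\Tr(A_D-A_V).
\end{equation}
Indeed, $D\setminus V$ has zero area, so rerooting the loop at a uniform time gives
$\rho=\frac12\int_Vf(x)R(x,x)\,dx$, where $R(x,y)=\int_0^\infty(p_D-p_V)(t,x,y)\,dt$. The
function $R$ is the continuous extension of $G_D-G_V$ to $V\times V$. The operator
$A=A_D-A_V$ is non-negative, because $\langle u,G_Wu\rangle$ is the supremum of
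$2\langle u,v\rangle-\|\nabla v\|^2$ over $v\in C_c^\infty(W)$. If $K\subset V$ is a
finite union of closed squares, Mercer's theorem gives
$$
\int_Kf(x)R(x,x)\,dx=\Tr(\one_KA\one_K)=\|\one_KA^{1/2}\|_{HS}^2 .
$$
Letting $K$ increase to $V$ yields \eqref{rho} by monotone convergence.

\medbreak
{\sl (c) The Miller--Sheffield coupling.}
Let $\lambda=\sqrt{\pi/8}$. One can couple a GFF $\phi$ in $D$ (the centered Gaussian
process indexed by $C_c^\infty(D)$ with covariance kernel $G_D$), a CLE$_4$ $\Gamma$ in
$D$, and a function $h$ that is constant and equal to $2\lambda$ or $-2\lambda$ in each
$O_j$, so that the following holds: \emph{given $(\Gamma,h)$, the process $\phi$ is
Gaussian with mean $h$ and covariance kernel $G_V$.} This is due to Miller and Sheffield.
A proof, in which loop-soups play no role, is published in \cite{ASW}.

\medbreak
For a Jordan domain $O\subset\U$, let $m_n(O)\in[0,\infty]$ be the $n$-th moment, under
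$Q_O$, of the sum of $\ell(f)$ over the loops that touch $\partial O$. Let $m'_n(O)$ be
the $n$-th moment of the sum of $e(f)$ over a Poisson point process with intensity
$\frac14\mu_O$. By (a), the latter sum has cumulants $b_n(O)$. The goal of this section is
the following statement.

\begin{proposition}\label{step}
Let $n\ge1$. Suppose that for a CLE$_4$ in $D$, almost surely, $m_k(O_j)=m'_k(O_j)$ for
all $j$ and all $1\le k<n$. Then
$$
E\Big[\sum_jm_n(O_j)\Big]=E\Big[\sum_jm'_n(O_j)\Big]<\infty .
$$
\end{proposition}

The GFF enters only through the next lemma. The variable $Y$ in it is half the Wick square
of $\phi$ tested against $f$, but we define it directly. (Decompositions of all Wick
powers along CLE$_4$ can be found in \cite[Section 8.4]{Lu3}.)

\begin{lemma}\label{gauss}
In the coupling {\rm(c)}, there is a centered random variable $Y$ with moments of all
orders and with cumulants $a_n(D)$ for $n\ge2$, whose conditional cumulants given $\Gamma$
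are
$$
b_1(V)-\rho\quad(n=1),\qquad b_n(V)+a_n(V)\quad(n\ge2).
$$
In particular, $\rho$ has moments of all orders.
\end{lemma}

\begin{proof}
If $\xi$ is a Gaussian vector with mean $v$ and covariance matrix $C$, then diagonalizing
$C$ shows that the $n$-th cumulant of $|\xi|^2/2$ is
\begin{equation}\label{quad}
\frac{(n-1)!}2\Tr(C^n)+\frac{n!}2\langle v,C^{n-1}v\rangle .
\end{equation}
Take an orthonormal basis $(u_k)$ of $L^2(D)$ made of functions in $C_c^\infty(D)$. Let
$\Pi_N$ be the orthogonal projection onto the span of $u_1,\dots,u_N$, and put
$$
Y_N=\frac12\sum_{k\le N}\big(\phi(gu_k)^2-\langle u_k,A_Du_k\rangle\big).
$$
For $M<N$, the variance of $Y_N-Y_M$ is
$\frac12\sum_{M<k,l\le N}\langle u_k,A_Du_l\rangle^2$, so $Y_N$ converges in $L^2$ to a
centered variable $Y$. Since $\Pi_NA_D\Pi_N\to A_D$ in Hilbert--Schmidt norm,
\eqref{quad} shows that the $n$-th cumulant of $Y_N$ tends to $a_n(D)$ for $n\ge2$. Each
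moment of $Y_N$ is therefore bounded, the convergence holds in every $L^p$ with
$p<\infty$, and $Y$ has the stated cumulants. It also follows that the conditional
cumulants of $Y_N$ given $(\Gamma,h)$ converge in probability to those of $Y$.

Given $(\Gamma,h)$, we apply \eqref{quad} with $v=\Pi_N(gh)$ and $C=\Pi_NA_V\Pi_N$. Note
that $h^2/2=\pi/4$ on $V$. By \eqref{rho}, the conditional mean of $Y_N$ is
$$
\tfrac12\|\Pi_N(gh)\|^2-\tfrac12\Tr\big(\Pi_N(A_D-A_V)\Pi_N\big)
\longrightarrow b_1(V)-\rho .
$$
For $n\ge2$, its $n$-th conditional cumulant tends to
$a_n(V)+\frac{n!}2\langle gh,A_V^{n-1}gh\rangle$. The last term equals $b_n(V)$, because
$h$ is constant in each $O_j$ and $G_V$ vanishes between different components. These
limits depend on $\Gamma$ only, so they are also the conditional cumulants of $Y$ given
$\Gamma$. Finally, $\rho=\frac\pi4\int_Df-E[Y\mid\Gamma]$ has moments of all orders.
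\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Let $\Gamma$ now come from a loop-soup $\Lambda$ in $D$, and define the recentered
occupation time
$$
X=\lim_{\eps\to0}\Big(\sum_{\ell\in\Lambda}\ell(f)\one_{\{\diam\ell>\eps\}}
-\int\ell(f)\one_{\{\diam\ell>\eps\}}\,\nu_D(d\ell)\Big).
$$
By (a), the limit exists in $L^2$, is centered, and has cumulants $a_n(D)$ for $n\ge2$.
Thus $X$ and $Y$ have the same moments.

Let $B_j$ be the sum of $\ell(f)$ over the loops that touch $\gamma_j$, and let
$B=\sum_jB_j$. In the definition of $X$, split both the sum and the integral according to
whether $\ell\subset V$ or not. By Lemma \ref{markov}, the contribution of the loops in
$V$ converges in $L^2$ to a variable $X_V$. Given $\Gamma$, this variable is independent
of $\Lambda\setminus\Lambda_V$, is centered, and has cumulants $a_n(V)$ for $n\ge2$. The
remaining parts of the sum and of the integral increase to $B$ and to $\rho<\infty$. Hence
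$$
X=X_V+B-\rho .
$$
In particular, $B=\rho+E[X\mid\Gamma,\Lambda\setminus\Lambda_V]$ has moments of all
orders. Since $\sum_jB_j^n\le B^n$, the sum $\sum_jm_n(O_j)$ is integrable. In the same
way, $\sum_jm'_n(O_j)$ is at most the $n$-th moment of a variable with cumulants
$b_k(V)\in[0,b_k(\U)]$, so it is bounded by a constant.

By Section \ref{S2}, the variables $B_j$ are independent given $\Gamma$, with moments
$m_k(O_j)$. Call their conditional cumulants $q_k(O_j)$. As $\sum_jB_j$ converges in every
$L^p$ with $p<\infty$, the conditional cumulants of $X$ given $\Gamma$ are
$$
\sum_jq_1(O_j)-\rho\quad(k=1),\qquad\sum_jq_k(O_j)+a_k(V)\quad(k\ge2).
$$
View the conditional cumulants of $X$ and those of $Y$ as functions of a CLE$_4$ in $D$.
By Lemma \ref{gauss}, their difference at order $k$ is
\begin{equation}\label{diff}
\sum_j\big(q_k(O_j)-b_k(O_j)\big).
\end{equation}
Our hypothesis means that each term of \eqref{diff} vanishes when $k<n$. For $k=n$, the
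$j$-th term is then equal to $m_n(O_j)-m'_n(O_j)$. The $n$-th conditional moments of $X$
and $Y$ therefore differ by $\sum_j(m_n(O_j)-m'_n(O_j))$. Integrating with respect to the
law of the CLE$_4$, we get
$$
E\Big[\sum_j\big(m_n(O_j)-m'_n(O_j)\big)\Big]=E[X^n]-E[Y^n]=0,
$$
as required.
\end{proof}

\section{End of the proof of Theorem \ref{main}}\label{S4}

We return to the loop-soup with intensity $1$ in $\U$, and prove by induction on $n\ge1$
that
\begin{equation}\label{claim}
\text{almost surely, } m_n(O_j)=m'_n(O_j)\text{ for all }j .
\end{equation}
Assume that this holds at all orders smaller than $n$, which is no assumption when $n=1$.

Fix $U\in\cU$ and condition on $\tilde U$. By Lemma \ref{markov}, the hulls contained in
$U$ are the hulls of independent loop-soups in the components $D$ of $\tilde U$, and these
components are simply connected. The induction hypothesis holds with conditional
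probability one, so almost surely, each component satisfies the assumption of Proposition
\ref{step}. We apply the proposition in each of them, sum over the components and take
expectations. This gives
\begin{equation}\label{local}
E\Big[\sum_jm_n(O_j)\one_{\{\overline O_j\subset U\}}\Big]
=E\Big[\sum_jm'_n(O_j)\one_{\{\overline O_j\subset U\}}\Big].
\end{equation}

Let $\eta=E[\sum_j\delta_{\overline O_j}]$ be the intensity measure of the hulls. It is a
measure on the space of closed Jordan domains $H\subset\U$, equipped with the Hausdorff
distance. The measures $m_n\,d\eta$ and $m'_n\,d\eta$ have the same finite total mass, by
Proposition \ref{step} for $D=\U$. By \eqref{local}, they agree on the sets
$\{H:H\subset U\}$, $U\in\cU$, which form a $\pi$-system. By \eqref{approx}, for any open
set $W$, the set $\{H:H\subset W\}$ is a countable union of such sets, so this
$\pi$-system generates the Borel $\sigma$-field. The two measures are thus equal. Hence
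$m_n=m'_n$ holds $\eta$-almost everywhere, and this is \eqref{claim}.

\medbreak
It remains to pass from moments to traces. Almost surely, \eqref{claim} holds
simultaneously for all $n$ and for all polynomials $f$ in $\Re z$ and $\Im z$ that have
rational coefficients and are positive on $\overline\U$. Condition on such a $\Gamma$ and
fix $O=O_j$. Let $L$ be the total occupation measure of the loops that touch $\partial O$,
and let $L'$ be that of a Poisson point process with intensity $\frac14\mu_O$. Both are
random measures on $\overline O$, and they are finite (take $f=1$).

For each of our polynomials, $L(f)$ and $L'(f)$ have the same moments. The bound
$b_n(O)\le\frac\pi4\,n!\,\|g\|^2\|A_O\|^{n-1}$ shows that $L'(f)$ has an exponential
moment, so $L(f)$ and $L'(f)$ have the same law. By uniform approximation,
$E[e^{-L(f)}]=E[e^{-L'(f)}]$ for every continuous $f\ge0$ on $\overline\U$. Therefore $L$
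and $L'$ have the same law.

The support of the occupation measure of a continuous path is its range. Moreover, the
union of $\partial O$ and of the loops that touch it is closed, since only finitely many
of these loops have diameter greater than any given $\eps>0$. This union is therefore
$\partial O\cup\operatorname{supp}L$. For the same reason, the union of $\partial O$ and
of the excursions is $\partial O\cup\operatorname{supp}L'$ (finitely many excursions
exceed a given diameter in $\U$, and a conformal map from $\U$ onto $O$ is uniformly
continuous). The two unions thus have the same conditional law, which is the third item of
Theorem \ref{main}. \qed

\section{Remarks}\label{S5}

\subsection{Recovering the coupling with the GFF}
The coupling on which the original proof rests \cite[Proposition 5]{QW} now follows in a
few lines. Write $X(f)$ and $Y(f)$ for the variables of Section \ref{S3}, with $D=\U$. The
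variable $Y(f)$ belongs to the second chaos of $\phi$, and its covariance with
$\phi(v)\phi(w)$ is
$$
\sum_k\langle gu_k,G_\U v\rangle\langle gu_k,G_\U w\rangle=\int f\,(G_\U v)(G_\U w).
$$
This characterizes $\frac12{:}\phi^2{:}(f)$. In particular, $Y(f)$ is linear in $f$, as is
$X(f)$.

By \eqref{diff} and \eqref{claim}, $X(f)$ and $Y(f)$ have the same conditional moments
given $\Gamma$, for every smooth positive $f$. These functions form a convex cone whose
span contains all test functions, so by polarization all mixed conditional moments agree.
These moments determine the conditional laws, because the bound
$a_n(\U)\le(n-1)!\,\|A_\U\|_{HS}^n$ provides exponential moments. Hence the pair
$(\Gamma,X)$ defined from the loop-soup has the same law as the pair
$(\Gamma,\frac12{:}\phi^2{:})$ defined from the GFF. Sampling the loop-soup and the GFF
conditionally on this common pair gives a coupling in which the outermost cluster
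boundaries are the Miller--Sheffield loops of $\phi$, and the recentered occupation field
is $\frac12{:}\phi^2{:}$.

\subsection{The role of the critical intensity}
Section \ref{S2} and the $\pi$-system argument of Section \ref{S4} are valid for all
$c\le1$. What is special to $c=1$ is Lemma \ref{gauss}, which provides a second, explicit
decomposition of a variable with the law of $X$ along a CLE with the law of $\Gamma$. The
constant $1/4$ also comes from there. The occupation density of $\mu_O$ is $\pi$, and the
intensity $\beta$ of the excursions has to satisfy $\beta\pi=(2\lambda)^2/2$.

\subsection{The excursions themselves}
Theorem \ref{main} concerns the union of the loops that touch the boundary. Qian and
Werner later showed \cite{QW2} that the law of this union determines the law of the point
process of the excursions made by these loops. For $c=1$, this process is therefore itself
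Poissonian. We have neither used nor reproved that refinement.

\end{document}
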